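# An Exact Value for the Ramsey Number of Large Even Wheels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Ramsey number of the wheel $W_{2n}$ for all large $n$. It is $5n$ when $n$ is odd and $5n-1$ when $n$ is even.

## 1. Introduction

The wheel $W_m$ is a cycle of length $m$ together with a vertex joined to the whole cycle. Its Ramsey number $R(W_m)$ is the least $N$ such that every red/blue colouring of $K_N$ contains a monochromatic $W_m$. Put $\theta=1$ if $n$ is even and $\theta=0$ if $n$ is odd. We prove the following.

**Theorem 1.1.** *For all sufficiently large $n$ we have $R(W_{2n})=5n-\theta$.*

Mao, Wang, Magnant and Schiermeyer [10] showed that $4n+1\le R(W_{2n})\le 12n-2$. DeBiasio and Wimbish [4] improved this to
$$5n-\theta\le R(W_{2n})\le 8n+664,$$
and Zhang and Chen [13] found the same upper bound independently. Some condition on $n$ is needed, since $R(W_4)=15$ and $R(W_6)=19$ (see [4]).

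The lower bound uses a colouring of Li and Schiermeyer [8]. On $3n-1-\theta$ vertices take a red $(n-1)$-regular graph whose components have fewer than $2n$ vertices, and join it in red to a blue $K_{2n}$. So only the upper bound has to be proved.

In outline, our proof resembles the plan that Angeltveit [1] used for $R(K_5,K_5-e)$, which goes back to McKay and Radziszowski. One takes a census of the possible neighbourhoods, selects an extremal vertex, and shows that its two neighbourhoods cannot be glued. Here the census is a structure lemma, and the gluing is an edge count done by hand. This shows that a counterexample has a nearly monochromatic set of about $2n$ vertices. An exact count then finishes the proof.

Matching decompositions of neighbourhoods are familiar from work on fans [2, 11]. The two types in Section 3 and the greedy covering in Section 4 have counterparts in Lemmas 2.3 and 4.1 of Mi and Wang [11]. Lemma 5.1(c) adapts their Lemma 2.7. Fractional connected matchings were applied to wheels in [4].

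## 2. Some linear programming

A *looped colouring* is a red/blue colouring of a complete graph with a loop at every vertex. A vertex has the colour of its loop. Of the neighbourhoods $R(x)$ and $B(x)$, the one containing $x$ is its *own* neighbourhood and the other is its *opposite* neighbourhood. Components of $R(x)$ are taken in red and those of $B(x)$ in blue, so own neighbourhoods are connected. We say that $A$ is *red to* $B$ if every pair in $A\times B$ is red.

A *red cover* of $C$ is a function $f:C\to\{0,1,2\}$ with $f(y)+f(z)\ge2$ on every red pair, loops included. Thus $f\geq1$ on red vertices. Every definition and statement also applies with the colours exchanged.

A *limit* is an ultraproduct $V$ of finite looped colourings of growing order. It carries the Loeb measure $|\cdot|$, scaled so that $|V|=5$ (see [5]). Components are ultraproducts of components, and covers are internal. We use Fubini's theorem, countable saturation, and the fact that measurable sets are internal up to null sets. The *cost* of a cover is $\int f$. A limit is *wheel-free* if every component of every neighbourhood has a cover, in its colour, of cost at most $2$.

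**Theorem 2.1.** *In a wheel-free limit some neighbourhood has size $2$, and almost all pairs in it have the same colour.*

We prove this in Sections 3–5. It has the following consequence.

**Corollary 2.2.** *Take colourings of $K_N$, with $N=5n-\theta\to\infty$, that have no monochromatic $W_{2n}$. Along a subsequence, some $(2-o(1))n$ vertices span only $o(n^2)$ edges of one of the colours.*

*Proof.* We use two known results.

* Every graph has an equitable partition $V_1,\dots,V_m$, with $m$ bounded in terms of $\epsilon$, such that each $(V_i,V_i)$ is $\epsilon$-regular and each $V_i$ lies in at most $\epsilon m$ irregular pairs [3, Lemma 2.1].
* Let $\epsilon\ll\alpha,d$. Take boundedly many disjoint sets of large size $L$, and join two of them if they form an $\epsilon$-regular pair of density at least $d$. A connected matching with $q$ edges then gives cycles of all even lengths from $4$ to $(1-\alpha)2qL$ [6, 9].

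Fix constants $\epsilon\ll d\ll1/M\ll\alpha\ll 1$ and take such a partition. For a vertex $x$ put $w_j=|R(x)\cap V_j|$. Let $G_x$ be the graph on $\{j:w_j\ge d|V_j|\}$ whose edges and loops are the regular pairs of red density at least $d$.

We claim that each component of $G_x$ has a cover with $\sum w_jf(j)\le2n+\alpha N$. It suffices to find a real cover $g\ge0$. Indeed, for uniform $t\in(0,1)$ the cover $1_{g>t}+1_{g\ge2-t}$ has mean at most $g$.

If there is no such $g$, duality gives a fractional matching with capacities $w_j$ that covers more than $2n+\alpha N$. We may take it to use at most $m$ edges and loops. Cut the sets $R(x)\cap V_j$ into pieces of size $L=\lfloor\alpha dN/(100m)\rfloor$, and round down. This gives a connected matching of pieces covering at least $2n+\alpha N-2mL$ vertices. So $R(x)$ contains a red $C_{2n}$, a contradiction.

Take optimal covers, whose weights total at most $N$. Merge the components into at most six groups, each still of weight at most $2n+\alpha N$. Do the same in blue.

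Now sample $M$ random vertices. Give a sampled vertex of $V_i$ a loop in the majority colour of $V_i$. With positive probability all of the following hold, in both colours and for all sampled $x$.

* Each sampled red pair lies in a regular pair of red density at least $d$. Each sampled member of $R(x)$, including $x$ if it is red, lies in a part belonging to $G_x$. This fails with probability $O(dM^2)$.
* The cover of each group sums to at most $(2/5+3\alpha)M$ on the sampled members of $R(x)$, by Hoeffding's inequality.
* The relative size of $R(x)$, and its relative numbers of edges in each colour, are reproduced to within $\alpha$, by the bounded differences inequality.

Letting $\alpha\to0$ gives a wheel-free limit, and Theorem 2.1 applies. ∎

## 3. A census of large neighbourhoods

Fix a wheel-free limit. A component is *large* if its size exceeds $2$.

Let $C$ be a large component of $R(x)$, or of a subset of $R(x)$. A cover of cost at most $2$ partitions $C$ into the sets $I,T,S$ on which it equals $0,1,2$. Then $I$ consists of blue vertices and is blue to $I\cup T$. After moving part of $I$ into $T$, we have $2|S|+|T|=2$. We call this a *decomposition*. For a component of $R(x)$ put
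$$Q=R(x)\setminus C,\qquad J=I\cup Q,\qquad D=R(x)\setminus S,$$
$$\gamma=|C|-2,\qquad \varepsilon=|R(x)|-2,\qquad s=|S|,\qquad\psi=1-s,$$
$$k=|I|=s+\gamma,\qquad\sigma=2-|D|=s-\varepsilon .$$

Write $2+\delta_v$ for the size of the own neighbourhood of $v$. Call $v$ *heavy* if $\delta_v>0$ and *light* otherwise. For heavy $v$, fix a decomposition $I_v,T_v,S_v$ of its own neighbourhood, with parameters $s_v,\psi_v$ and $k_v=s_v+\delta_v$. For light $v$ put $I_v=\emptyset$ and $s_v=0$.

A *blue block* is a pair $I\subseteq D$ in which $I$ is a non-null set of blue vertices, each blue to almost all of $D$. Again put $k=|I|$ and $\sigma=2-|D|$. Every decomposition gives a block. A heavy $u\in I$ has *type 1* if $I\setminus S_u$ is null, and *type 2* otherwise. Put $E_u=B(u)\setminus(D\cup I_u)$.

**Lemma 3.1.** *If $u\in I$ is light or of type 2, then $|E_u|\le\sigma-s_u$, with equality for type 2. If $k>1$, then type 1 does not occur, and so $\sigma\ge0$.*

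*Proof.* The light case is clear. For type 2, the set $I_u$ is red to a vertex of $I\cap T_u$, so $I_u\cap D$ is null. Also $|B(u)\setminus I_u|=2-s_u$. Type 1 requires $k\le s_u\le1$. ∎

For type 2 we alter $I_u$ and $S_u$ by null sets so that $I_u$ avoids $D$ and is red to $D\setminus S_u$.

**Lemma 3.2.** *In a decomposition of $R(x)$, suppose that $u\in I$ has type 1. Then $J\subseteq S_u$ almost everywhere, $\psi\ge\varepsilon$, and $|I_u\cap T|\ge2\varepsilon$. Consequently, if a decomposition has $\varepsilon\ge1$, then some block has $k>1$ and $\sigma=0$.*

*Proof.* Since $2k+|T|>2$, the set $I_u$ meets $T$. As $Q$ is blue to $T$, we get $Q\subseteq S_u$. So $s+\varepsilon=|J|\le1$ and $2|J|+|T\setminus I_u|\le2$, which give the two inequalities.

Now let $\varepsilon\ge1$. If some $u$ has type 1, then $I_u\cap T$ is a red clique of size at least $2$, which gives the required block. Otherwise $\sigma\ge0$, which forces $s=1$, $\sigma=0$ and $k>1$. ∎

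For $u\in I$ put $O_u=R(u)\cap B(x)$. Since $R(u)\cap R(x)\subseteq S$, we have
$$|O_u|\ge2+\psi-\delta_u. \tag{3.3}$$
Every set is connected in some colour. So $O_u$ lies in one component of $R(u)$ or in one component of $B(x)$.

## 4. Large blocks

For a blue block put $U=V\setminus D$, so that $|U|=3+\sigma$. For $y\in U$ put
$$A_y=R(y)\cap I,\qquad Z_y=R(y)\cap U,\qquad a(y)=|A_y|,\qquad b(y)=k-a(y).$$

### 4.1. The case $\sigma=0$

**Proposition 4.1.** *If a block has $k>1$ and $\sigma=0$, then the conclusion of Theorem 2.1 holds.*

*Proof.* By Lemma 3.1, every $E_v$ is null and $b=0$ on every $I_v$. So almost every pair in $I\times U$ is red. Fix $v\in I$ with $B(v)=D$ almost everywhere. Remove a null set from $U$ so that $U\subseteq R(v)$ and $b=0$ on $U$. We show that almost every pair in $D$ is blue.

If $|Z_y|\ge1$, then $Z_y$ and almost all of $I$ lie in one component of $R(y)$. As $k>1$, its cover equals $2$ on $Z_y$. So $|Z_y|=1$, and the cover vanishes almost everywhere else.

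It follows that every $X\subseteq U$ with $|X|\ge2$ has blue minimum degree at least $|X|-1\geq|X|/2$. So each blue cover of $X$ costs at least $|X|$, and $X$ is blue-connected if $|X|>2$. Hence no vertex is blue to more than $2$ of $U$, and $|Z_y|=1$ for all $y\in U$.

The red graph on $U$ is therefore regular, so a red cover of a component costs at least its size. As $U\subseteq R(v)$, these components have sizes in $[1,2]$.

Call $y\in U$ *plain* if $B(y)\cap U$ is blue-connected. All other vertices lie in a single red component of size $1$. For $w\in D$ put $Y_w=B(w)\cap U$. Say that $y$ *catches* $w$ if $w$ is red to $y$ and to some vertex of $Z_y$. The observations above and Fubini's theorem give two facts for almost all $w\in D$ and $y\in U$.

1. If $y$ catches $w$, then the cover in $R(y)$ vanishes at $w$. In particular $w$ is blue.
2. If $y\in Y_w$ is plain and $Y_w\cap B(y)\neq\emptyset$, then the cover in $B(y)$ vanishes at $w$. So $w$ is red and $|Y_w\cap B(y)|\le1$.

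Suppose a typical $w$ is red. By (1), $Z_y\subseteq Y_w$ for almost all $y\in U\setminus Y_w$. So $Y_w$ contains at least $1$ of each red component. As $|Y_w|\le2$, there are two components, and $Y_w$ contains exactly $1$ of each. Let $C$ be the larger one. A typical $y\in Y_w\cap C$ is plain and has $|Y_w\cap B(y)|=|C|>1$, contradicting (2).

So a typical $w$ is blue. By (2), almost all pairs in $Y_w$ are red, and hence $|Y_w|\le1$. A vertex $y\notin Y_w$ catches $w$ unless $Z_y\subseteq Y_w$. In that event $|Y_w|=1$ and almost no red edges leave $Y_w$, so such $y$ form a null set. Thus $w$ is caught by at least $2$ of $U$. Any two typical vertices of $D$ are caught by a common set of size at least $1$. By (1), almost all pairs in $D$ are blue. ∎

**For the rest of the proof of Theorem 2.1 we assume that no block has $k>1$ and $\sigma=0$, and we seek a contradiction.**

### 4.2. The case $\sigma>0$

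**Proposition 4.2.** *There is no blue block with $k>1$ and $k+|D|>3$ for which some vertex $x$ has $|R(x)\setminus D|\le1$.*

*Proof.* Choose such a block with $k+|D|$ maximal, and subject to this with $|D|$ maximal. This is possible by saturation. Put $\kappa=k-1$. Then $0<\sigma<\kappa$, and $\sigma<1/2$ because $k\le2-\sigma$.

For $v\in I$ we have
$$B(v)\cap U=I_v\cup E_v,\qquad |E_v|\le\sigma-s_v,\qquad |I_v|\le1 .$$
The last bound holds because $I_v$ is red to $I\setminus S_v$, which has size more than $1$, and both sets lie in $R(y)$ for $y\in I_v$.

Call a vertex *special* if it lies in some $I_v$. It is then red and has $b\le s_v\le\sigma$. If $X\subseteq U$ has no special vertex, then each $v\in I$ is blue to at most $\sigma$ of $X$, so $\int_Xb\le\sigma k$. Put $Y=\{y\in U:a(y)>1\}$. Then
$$|U\setminus Y|\le\sigma k/\kappa<1+\sigma. \tag{4.3}$$

**Step 1.** *Let $A'\subseteq I$ be non-empty and $Z'\subseteq U$ non-null, with each vertex of $A'$ blue to almost all of $Z'$. Then $|A'|+|Z'|<k$. If $|Z'|>\sigma$, then $|A'|+|Z'|\le1+\sigma$.*

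If $|Z'|>\sigma$, then $Z'\cap I_v$ is non-null for $v\in A'$. So $A'\subseteq S_v$ and $|Z'|\le1+\sigma-s_v$. If $|Z'|\le\sigma$ and $|A'|+|Z'|\ge k$, then $(A',D\cup Z')$ contradicts the choice of the block.

**Step 2.** *Let $y\in Y$, and suppose $A_y$ lies in one component of $R(y)$, as it does when $y$ is red. Then $|Z_y|\le1$ or $|Z_y|<1+\min(b(y),\sigma)$.*

Let $C$ be any component of $R(y)$, with cover $f$. Define $A'\subseteq A_y\cap C$ and $Z'\subseteq Z_y\cap C$ by $f=0$ on one and $f\le1$ on the other. Then $A'$ is blue to $Z'$, and one of the two choices gives
$$|(A_y\cap C)\setminus A'|+|(Z_y\cap C)\setminus Z'|\le1. \tag{4.4}$$
When $A_y\subseteq C$ we add $Z_y\setminus C$ to $Z'$ and obtain
$$|A_y\setminus A'|+|Z_y\setminus Z'|\le1. \tag{4.5}$$
If $|Z_y|>1$, Step 1 now gives $|Z_y|<1+b(y)$ and $|Z_y|\le1+\sigma$. Equality in the second bound would make $(A',D\cup Z')$ a block with $k>1$ and $\sigma=0$.

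**Step 3.** *For $y\in Y$ write $b=b(y)$, $g=|B(y)\cap(I\cup U)|-2$ and $\lambda=\sup_{v\in A_y}|E_v\cap B(y)|$. Then $\lambda\le g$ and $\lambda<2g-b$.*

Here $g=\sigma+b+1-|Z_y|$ and $\lambda\le\sigma$. By Step 2 we may assume that $|Z_y|>1$ and that $A_y$ meets several components of $R(y)$.

Split $R(y)$ into two unions of components. Let $A_1,A_2\neq\emptyset$ and $Z_1,Z_2$ be their traces on $I$ and $U$, with $|A_1|>\sigma$. Then $Z_2$ has no special vertex, so $|Z_2|\le\sigma$ and $|Z_1|>\sigma$. For $u\in A_2$ we have $Z_1\subseteq I_u\cup E_u$. So $I_u$ meets $Z_1$, and $A_2\subseteq S_u$. Also $A_y\setminus S_u$, of size more than $\sigma$, lies in a single component $C$. We may therefore take the first union to be $C$.

Put $p=\sigma-|A_2|\geq0$ and $\zeta=|Z_1|-1$. For $u\in A_2$ we have $\zeta\le|E_u\cap Z_1|\le|E_u|\le p$. Hence
$$\lambda\le\max\{\sigma-|Z_2|,\ p-\max(\zeta,0)\}.$$
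Take $A',Z'$ from (4.4). Step 1 for $(A'\cup A_2,Z')$ gives $\zeta\le b$.

Next we show that $|Z_y|<1+k-|A_1|$, which says that $g>p$.

* If $f$ has a zero in $A_1$, then $A'\ne\emptyset$, and we apply Step 1 to $(A',Z'\cup Z_2)$.
* If $\min_{A_1}f=f(v)=1$, then $f\ge1$ on $Z_y\setminus E_v$. So $|Z_y|\le2-|A_1|+\sigma$.
* If $f=2$ on $A_1$, then $|Z_1\cap I_u|\le2-2|A_1|$. So $|Z_y|\le2-2|A_1|+2\sigma<2-|A_1|+\sigma$.

Now $g=\sigma-|Z_2|+b-\zeta$ and $2g-b=g+\sigma-|Z_2|-\zeta$. Both claims follow from $\zeta\le b$ and $\zeta\le p<g$.

**Step 4.** Call $y\in Y$ *usable* if almost all of $B(y)\cap(I\cup U)$ lies in one blue component of that set. Every blue vertex of $Y$ is usable. For usable $y$, this component is large by Step 3. Let $I',T',S'$ be a decomposition of it, with $|I'|=k'=s'+g$. Here $I'\subseteq U$ is a red clique. Put
$$P=T'\cap U,\qquad m=|T'\cap I|,\qquad\alpha=\max_{z\in I'}|A_z\cap A_y| .$$
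Since $b=m+|S'\cap I|$, Step 3 gives
$$2k'+|P|=2+2g-m>2+\lambda. \tag{4.6}$$

*We claim that $I'\cap Y=\emptyset$, and that $Y$ contains a blue clique of some size $\mu$, where $\mu>2\alpha$ if $\alpha\le\sigma$, and $\mu>\alpha+m$ if $\alpha+m\ge\sigma$.*

First, $I'$ has no special vertex. Suppose $z\in I'\cap I_u$, and let $f$ be the cover of $R(z)$. Put $A=I\setminus S_u$, and let $A_0$ be the zero set of $f$ in $A$. If $|A_0|\ge\kappa$, then $A_0$ contains some $v\in A_y$, and it contains a red neighbour of each special vertex. So $f=2$ on $(I'\cup P)\setminus E_v$, and the cost exceeds $2$ by (4.6). Hence $|A\setminus A_0|>1-s_u$.

If $f$ has zeros in $P$, then $f=2$ on $I'$. These zeros have size at most $\sigma$, because they are blue to a vertex of $A$ with $f\le1$. The cost then exceeds $3-2\sigma>2$. So $f\ge1$ on $I'\cup P$, a set of size more than $1$. Either $A_0=\emptyset$, or $f=2$ on $I_u$, which adds $|I_u|>s_u$. Again the cost exceeds $2$.

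It follows that $\alpha\ge|A_y|(1-\lambda/k')$. Let $z$ attain $\alpha$, and let $f$ be the cover of $R(z)$. If $f(v)=0$ for some $v\in A_z\cap A_y$, the cost is at least $2k'+|P|-\lambda>2$. So $f\ge1$ on $A_z\cap A_y$.

If $k'>1$, then $f\ge1$ on $T'$, and the cost is at least $2+g-s'+\alpha>2$. So $k'\le1$ and $\alpha\ge k'-\lambda$. Thus $k'+|P|+\alpha>2$, and the blue clique $K=\{w\in P:f(w)=0\}$ is non-empty. Hence $f=2$ on $I'$, and $|K|>\lambda+\alpha$ by (4.6). Every $v\in A_y$ now has a red neighbour in $K$. So $f=2$ on $A_z\cap A_y$, and $|K|>\lambda+2\alpha$.

The blue edges between $A_y$ and $K$ have measure at most $|A_y|\lambda-k'(|A_y|-\alpha)\le\lambda\alpha$. Take $\mu=|K\cap Y|$. There are two cases.

* Suppose $|K|>\sigma$. Then $f=2$ also on $T'\cap I$. So $|K|\ge2g+m+2\alpha$ and $\alpha\le1-k'-m\le1-b$. Counting blue edges gives $\kappa|K\setminus Y|\le\lambda\alpha+\sigma b$. Hence $\mu>\lambda+m+2\alpha-\lambda\alpha/\sigma$, which gives both bounds.
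* Suppose $|K|\le\sigma$. Then $\lambda+2\alpha<\sigma<1/2$ and $g\le k'\le\lambda/(1-\alpha)$. So $b<2g-\lambda\le\lambda+\alpha<\sigma-\alpha$, and in particular $\alpha+m<\sigma$. Each vertex of $K\setminus Y$ is blue to at least $\kappa-b>\alpha$ of $A_y$. Hence $|K\setminus Y|\le\lambda$ and $\mu>2\alpha$.

In both cases $\alpha+b\le1$, so $I'\cap Y=\emptyset$. This proves the claim.

**Step 5.** *No vertex is usable.*

Otherwise let $\alpha^*$ and $\beta^*$ be the suprema of $\alpha$ and $\alpha+m$ over usable vertices. Consider a blue clique of size $\mu$ in $Y$. Choose vertices $y_i$ in it successively, each outside the sets $S'$ of the earlier ones, until those sets cover the clique.

A later vertex is red to each earlier $I'_i$ and blue to its own. So the $I'_i$ are disjoint, and the process stops after countably many steps. By Step 4 and (4.3), $\sum k'_i\le\sigma k/\kappa<3/2$.

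For each $y_i$ we have $\alpha k'\ge|A_y|s'\geq s'$. Hence also
$$(\alpha+m)k'\ge(k-|S'\cap I|)s'\ge k|S'\cap U|.$$
Summing over $i$ gives $\mu\le\frac32\alpha^*$ and $\mu\le(\sigma/\kappa)\beta^*$. By Step 4, the first is impossible if $\alpha^*\le\sigma$, and the second is impossible if $\beta^*>\sigma$.

**Step 6.** All vertices of $Y$ are now red, so Step 2 applies to them. The set $O=B(x)\cap U$ has size at least $2+\sigma$. We find $e\ge0$ and sets $J\subseteq O\setminus Y$ and $Z\subseteq O$ such that $J$ is red to $Z$, $|J|=\sigma+e$ and $|Z|\ge2-e$.

*(i) $O$ has a large blue component $C'=I'\cup T'\cup S'$.* Put $Q'=O\setminus C'$, $e=s'$ and $Z=I'\cup T'$, and choose $J\subseteq I'\cup Q'$. Each $z\in J$ has $|Z_z|\ge1+\sigma$, so $z\notin Y$.

*(ii) Otherwise* $O$ splits into sides $P_1,P_2$, red to each other and each of size at least $\sigma$. Suppose both sides meet $Y$. Then both have size in $(1,1+\sigma)$. The vertices with $b>\sigma$ have total size less than $2$. So we may assume that $P_0=\{y\in P_1:b(y)\le\sigma\}$ is non-null.

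Take $y_1\in P_0$ and $y_2\in P_2\cap Y$, with sets $A_i',Z_i'$ as in (4.5). Put $r_i=|A_{y_i}\setminus A_i'|$. For $v\in A_i'$ we have $Z_i'\cap P_{3-i}\subseteq E_v$. Indeed, otherwise $A_i'\subseteq S_v$, so (4.5) gives $|I_v\cap P_{3-i}|>1-\sigma$, and a vertex of this set violates Step 2.

As $|Z_i'\cap P_{3-i}|\ge|P_{3-i}|-1+r_i$, we get $r_1+r_2\le\sigma$. So $|A_1'|+|A_2'|>2k-\kappa-2\sigma>k$. A vertex $v\in A_1'\cap A_2'$ has $|E_v|\le\sigma$, which forces $|P_2\setminus Z_1'|=1$. Thus almost all red neighbours of $y_1$ in $P_1$ lie in $Z_1'$, and hence outside $P_0$.

So each $y\in P_0$ is blue to almost all of $P_0$. This gives one blue component of $B(y)\cap(I\cup U)$, and the others are red to almost all of $P_0$. By Fubini's theorem they are null for almost every $y\in P_0$. This contradicts Step 5.

Hence one side avoids $Y$. We choose $J$ inside it, and $Z$ of size exactly $2-e$ inside the other side.

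*Suppose first that we are in (i), or in (ii) with $|Z|>1+\sigma$.* We claim that for each $z\in J$, almost all of $A_z$ lies in one component $C$ of $R(z)$, and that its cover is at least $1$ there.

For almost every $v\in I$, any non-null subset of $I_v$ contains a vertex with $b>0$. If such a vertex is red to a set $X\subseteq U\setminus Y$, then Step 2 gives $|I_v|<1+s_v-|X|$.

In (ii), taking $X=J$ shows that $v$ is red to more than $1$ of $Z$. As $|Z|\le2$, the claim follows.

In (i), the set $Z$ is red-connected. Each $v$ has a red neighbour in it, since $I'\subseteq E_v$ would force $|Z|>1+\sigma$. If $z\in Q'$, taking $X=Q'$ shows that $v$ is red to more than $1$ of $C'$, so $f(v)\neq0$. If $z\in I'$, then $f(v)=0$ would cost at least $2|I'|+|T'|+|Q'|-\sigma>2$. This proves the claim.

Let $X_0$ be the set of blue vertices of $Z$, and put $\xi=|X_0|$. By (4.3), $e+\xi<1$. For $v\in I$ put $\rho(v)=|R(v)\cap J|$ and $r(v)=|R(v)\cap(J\cup X_0)|$. Then
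$$r(v)\ge e+\xi+s_v+|E_v\setminus(J\cup X_0)| .$$
Let $F=Z\setminus(X_0\cup C)$, which is empty in (i). The claim gives $a(z)\le e+\xi+|F|$. For $v\in A_z\cap C$, either $F\subseteq E_v$, or $F$ meets $I_v$ and so $a(z)\le s_v$. In both cases $a(z)\le r(v)$. Integrating $1/a(z)$ over the red edges between $I$ and $J$ gives
$$\sigma+e\ge\int_{\rho>0}\rho/r .$$
If $e+\xi=0$, this contradicts Step 1 for $(\{\rho=0\},J)$. Otherwise we use $\int(r-\rho)\le\xi$. The integral is then at least $k-\xi/(e+\xi)\ge\kappa+e$, again a contradiction.

*It remains to treat (ii) with $|Z|\le1+\sigma$.* Now $|J|\ge1$, so $Z$ has no special vertex by Step 2. Also $|Z|>1$ by (4.3). Take $z\in J$ with $a=a(z)$ maximal. Then $1\ge a\ge k(1-\sigma)>3\sigma/2$. Since $|Z|>2\sigma$, the set $A_z$ lies in one component of $R(z)$.

Let $Z^*$ be the set of red vertices of $Z$ in that component, and write $|Z^*|=1+t$. Vertices of $Z\setminus Z^*$ have $b>\sigma$. Let $\Theta$ be the measure of the blue edges between $I$ and $Z^*$. Then
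$$(k-a)(\sigma+e)+\sigma(1-e-t)+\Theta\le\sigma k ,$$
so $\Theta<\sigma(t+a-1)\le\sigma t$. In particular $|Z^*|+a>2$, so the cover has a non-empty zero set $A_0\subseteq A_z$.

For $v\in A_0$ the cost bound gives $|E_v\cap Z^*|\ge2t+|A_z\setminus A_0|$. Hence $|A_0|\ge a-\sigma>\sigma/2$, and so $\Theta\ge\sigma t$. This contradiction completes the proof. ∎

## 5. Gluing

Proposition 4.2 and Lemma 3.2 give two rules.

**(R1)** A decomposition of a neighbourhood with $k>1$ has $\gamma+\varepsilon\le1$. In particular, no heavy $v$ has both $k_v>1$ and $\delta_v>1/2$.

**(R2)** A neighbourhood with a large component has size less than $3$.

Call a vertex *double* if its opposite neighbourhood has a large component. By (R2) it is then heavy. Let $\Gamma_v$ be the sum of $|C|-2$ over the large components $C$ of the two neighbourhoods of $v$, and put $\Gamma=\max_v\Gamma_v$. Note that a component of $R(v)$ and a component of $B(v)$ have total size at most $4+\Gamma$.

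### 5.1. Gluing at a double vertex

Let $x$ be a red double vertex. We use unprimed letters for the decomposition of $R(x)$, and primed letters for that of $B(x)$. Then
$$\varepsilon=\gamma,\qquad\varepsilon'=1-\gamma,\qquad\sigma=s-\gamma,\qquad\sigma'=\gamma-\psi' .$$
For $u\in I$ and $z\in I'$ put $j(u)=|B(u)\cap I'|$ and $a(z)=|R(z)\cap I|$.

**Lemma 5.1.**

* (a) *If $u$ has type 1, then $B(u)\cap I'\subseteq S_u$. Hence $j(u)\le1-k$, $\delta_u\ge j(u)-\sigma$ and $k_u\ge2\gamma+2j(u)$.*
* (b) *If $z$ has type 1, then $a(z)\le\gamma-s'$, $\delta_z\ge a(z)-\sigma'$ and $k_z\ge2\varepsilon'+2a(z)$. Moreover $z$ lies in no $I_u$ with $u\in I$.*
* (c) *Vertices not of type 1 satisfy $j(u)\le\sigma$ and $a(z)\le\sigma'$.*

*Proof.* (a) A vertex $z\in(B(u)\cap I')\setminus S_u$ is red to $I_u\cap T$. This is a set of red vertices outside $D'$ of size at least $2\gamma>\sigma'$. So $z$ has type 1, and $\delta_z\ge2\gamma-\sigma'=\gamma+\psi'\ge\gamma+\varepsilon'=1$. This contradicts (R2).

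(b) The symmetric argument gives $R(z)\cap I\subseteq S_z$, and Lemma 3.2 gives $J'\subseteq S_z$. The inequalities follow. If $z\in I_u$, then $u$ has type 2, so $a(z)\ge k-\sigma=2\gamma$, which is too large.

(c) Note that $\sigma+\sigma'=s+s'-1<\min(k,k')$. Suppose $j(u)>\sigma$. Then $X=I_u\cap I'$ has size more than $s_u$. Any $z\in X$ is red to $I\setminus S_u$, which has size more than $\sigma'$. So $z$ has type 2, the set $G=I_z\cap(I\setminus S_u)$ is non-empty, and $X\subseteq S_z$. Thus
$$|G|\ge k-s_u-(\sigma'-|X|)>\sigma.$$
Also $G$ is blue to $I'\setminus S_z$, which has size at least $\gamma'+\varepsilon'>\max(\sigma,1-k)$. So any $v\in G$ has type 2 and $I_v$ meets $I'\setminus S_z$. Then $G\subseteq S_v$, which is impossible. The bound on $a(z)$ is symmetric. ∎

From now on let $u$ and $z$ attain the maxima $j=j(u)$ and $a=a(z)$. Counting the edges between $I$ and $I'$ gives the inequality that drives the gluing:
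$$j/k'+a/k\ge1. \tag{5.2}$$
In particular $j+a\ge\min(k,k')$, so $u$ or $z$ has type 1.

**Lemma 5.3.** *No double vertex $x$ satisfies any of the following.*

* (H0) $\psi=\Gamma\le1/2$.
* (H1) $\psi>\Gamma$, *and every $v\in I$ has type 1 and $\delta_v\ge\psi-\gamma'+j(v)$.*
* (H2) $\Gamma_x=\Gamma$, *and $\psi_v\le\Gamma$ for all heavy $v$.*

*Proof.* Under (H0), Lemma 5.1 gives $j\le\sigma$ and $a\le\min(\gamma,\sigma'+\Gamma)$. So $j+a\le\min(s,s')$, contradicting (5.2).

Under (H1) or (H2), every $v\in I$ of type 1 has $j(v)\le\gamma'$. For (H2) this holds because $1-k=\psi-\gamma\le\gamma'$. Under (H2) we also have
$$j(v)\le\gamma'-\psi \tag{5.4}$$
in two situations. The first is that $v$ has type 2 and $s'<\varepsilon'$. Then all of $I'$ has type 1, so $j(v)\le|E_v|=\psi_v-\psi-\gamma$. The second is that $v$ is light and $O_v\setminus C'$ is null. By (3.3) and (R2), this holds for every light $v$ if $\psi>0$.

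**Case 1: $k>1$.** Then (H2) holds, $\gamma\le1/2$, and $z$ has type 1. We cannot have both $\gamma=1/2$ and $a=0$, by Proposition 4.2 for $(I,D\cup I')$. So $k_z>1$, and (R1) gives $a\le s'+\gamma-1/2$. Together with $a\le\gamma-s'$, this gives $0<s'<\varepsilon'$ and $a\le s'$. Since $k'\le1$, (5.2) forces $j>\gamma'$.

By (5.4), $u$ is light and $O_u\setminus C'$ is non-null. Hence $\Gamma=1-|Q'|<1$, and $O_u$ is red-connected. By (R2), $|O_u|=2$ and $s=1$, and almost all of $S$ is blue to $O_u$.

Since $|I_z\cap T'|\ge2\varepsilon'>|B(x)\setminus O_u|$, there is a blue vertex $y\in T'\cap O_u$. The set $R(y)\cap B(x)$ is red-connected and contains $J'$. Every $v\in I$ has a red neighbour in $J'$. For light $v$ this is because $|J'|>\sigma$, and for type 2 it follows from (5.4). As $T$ and $R(y)\cap S$ are null, almost all of $R(y)$ lies in one component. So $\Gamma\geq1$, a contradiction.

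From now on $k\le1$.

**Case 2: $z$ does not have type 1.** Then $u$ has type 1, and (5.2) gives $j\ge k'(s+\psi')/k$. If $k'\le1$, this yields $j>k'\psi'\ge k'+\psi'-1=\gamma'$, which is false.

So $k'>1$, and $\gamma'\le\gamma$ by (R1). Also $j>0$, by Proposition 4.2 for $(I',D'\cup I)$. Since $k'(s+\psi')\ge(1+\gamma')s$, we have $j\ge(1+\gamma')s/k$. So $j>s$ and $\delta_u>\gamma$. Then (R1) at $u$ gives $\gamma<1/2$.

Under (H1), $\delta_u>1-\gamma'>1/2$ and $k_u\ge k+\delta_u>1$.

Under (H2), $s\ge1-2\gamma>0$ and $k\ge1-\gamma'>1/2$. From $s<j\le1-k$ we get $k<3/4$. So $j\ge(2-k)s/k>5s/3$. Hence $\delta_u>\gamma+2s/3>1/2$ and $k_u>1$.

Both conclusions contradict (R1).

**Case 3: $z$ has type 1 and $u$ does not.** Then (H2) holds, $k'\le1$ and $\gamma\le s$, so $\gamma\le1/2$. If $s'\ge\varepsilon'$, then $s=s'=\gamma=1/2$ and $j=a=0$, contradicting (5.2). So (5.4) applies. It gives $a\ge k(s'+\psi)/k'>k\psi\ge\gamma$, contradicting Lemma 5.1(b).

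**Case 4: both have type 1.** Then $a\ge ks'/k'$. Also $j>0$, since otherwise $a=k$, so $s=s'=0$ and $\delta_z\ge1$.

Suppose $\gamma<1/2$. Then (R1) at $z$ gives $a\le s'+\gamma-1/2<s'$, so $k<k'$. Adding $a\le\gamma-s'$ gives $a\le\gamma-1/4$. By (5.2), $j>k-a\ge s+1/4$. Hence $\delta_u>1/2$ and $k_u>1$, contradicting (R1).

So $\gamma=1/2+\eta$ with $\eta\ge0$. Under (H1) we would have $\delta_u\ge\gamma+j>1/2$ and $k_u>1$. Thus (H2) holds. As $j>0$, we have $k<1$ and $s<1/2\le\gamma$. So every $v\in I$ has type 1. Then $s_v\ge1/2$, so (R1) gives $\delta_v\le1/2$, that is,
$$|B(v)\setminus D|\le s-\eta<1/2 .$$
If $s'\ge\gamma'$, then $a\ge k/2$. This gives $\delta_z\ge1-2\gamma+2a\ge1/2+j$ and $k_z>1$, contradicting (R1).

So $s'<\gamma'$, and the red-connected set $Z=I'\cup T'$ has size $2+\gamma'-s'>2$. A vertex of $(Q'\cap B(v))\setminus S_v$ would be red to $Z$ and to $I_v\cap T$, contradicting (R2). Thus $B(v)\cap J'\subseteq S_v$ for all $v\in I$.

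Put $F=\max_v|B(v)\cap J'|$. Then $F\le1-k\le\gamma'$ and $F\le s-\eta$. Hence $k\ge F+1/2+2\eta$ and $2F\le1/2-2\eta\le|J'|=s'+1/2-\eta$. By averaging, some $w\in J'$ has a red neighbourhood $A$ in $I$ with
$$|A|\ge(F+\tfrac12+2\eta)(1-F/|J'|)\ge\tfrac12+2\eta-\tfrac12(\gamma'-s'+3\eta).$$
So $Z\cup A$ lies in a component of $R(w)$ of size more than $5/2$.

The cover of that component has no zero in $A$, since each vertex of $A$ is red to more than $3/2$ of $Z$. It has a zero in $T'$, so it equals $2$ on $I'$. Its zeros in $T'$ then have size at least $2\gamma'+|A|>1/2$, so it also equals $2$ on $A$. As $|I'\cup A|>1/2$, this decomposition has $s>1/2$ and $\gamma>1/2$. This contradicts (R1). ∎

### 5.2. The case $\Gamma=0$

Here all vertices are light, and no component is large.

Suppose red vertices $x,y,z$ form a blue triangle. Let $Q_x$ be the part of $B(x)$ outside the component of $y$ and $z$, and define $Q_y,Q_z$ similarly. These sets are disjoint and have size at least $1$, and $Q_y\cup Q_z\subseteq R(x)$. So each has size $1$, and the three components agree almost everywhere with one set $C$ of size $2$.

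Almost every vertex of $C$ is red to $Q_x\cup Q_y\cup Q_z$, and is therefore blue. A red edge between two such vertices would give a large component. So we have a blue clique of size $2$, which was excluded.

Hence, for red $x$, the red vertices of $B(x)$ form a red clique $K$. Split $B(x)$ into two sides, red to each other and each of size at least $1$. If $K$ meets one side, then the other side has at most $2-|K|$ outside $K$. So if $|K|>1$, then $K$ meets both sides and $|B(x)|\le4-|K|<3$, which is false.

Thus each red vertex is blue to a set of blue vertices of size at least $2$, and symmetrically. The pairs with one vertex of each colour therefore have measure at least $10$. But that measure is at most $25/4$.

### 5.3. The case $\Gamma>0$

First we show that $\psi_x\le\Gamma$ for every heavy $x$. Suppose $\psi=\Gamma+c$ with $c>0$. For $u\in I$, (3.3) gives $|O_u|>2$. The set $O_u$ cannot lie in a component of $R(u)$, since then $\Gamma_u\ge\psi$. So $x$ is double and $O_u\subseteq C'$, whence
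$$\delta_u\ge\psi-\gamma'+j(u)\ge\gamma+c.$$
If some $u$ has type 2, then $\psi_u\ge\psi+\gamma$, and we replace $x$ by $u$. After finitely many replacements (H1) holds, a contradiction.

Since (H2) is impossible, no double vertex attains $\Gamma$. Let $x$ attain it, and say $x$ is red. Then $\gamma=\Gamma$, and for every $u\in I$ we have
$$|O_u|\le2. \tag{5.5}$$
For light $u$ this follows from (R2). For heavy $u$ we only need (5.5) when $\psi=\Gamma$. In that case $|O_u|>2$ would make $u$ a double vertex attaining $\Gamma$.

If $k\le1$, then $\psi=\Gamma$. So each $u\in I$ has $\delta_u=\Gamma$ and has type 1, with $k_u>1$. Replacing $x$ by $u$, we may assume that $k>1$.

For any $x$ attaining $\Gamma$ with $k>1$, a light $u\in I$ forces $\psi=0$ by (3.3). A heavy $u$ forces $\psi=0$ because $\psi+\gamma+|E_u|=\psi_u\le\gamma$. Hence
$$s=1,\qquad k=1+\gamma,\qquad\sigma=1-\gamma\ge\tfrac12 .$$
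Light $u$ have $|O_u|=2$ and $|E_u|=\sigma$, and are red to almost all of $S$. Heavy $u$ have $s_u=\sigma$ and $|E_u|=0$.

Put $U=V\setminus I$. For the rest of this section, identities between sets hold up to null sets. We repeatedly use the following consequence of $\Gamma=\gamma$.

**(R3)** Each component of an opposite neighbourhood misses at least $\sigma$ of that neighbourhood.

**Suppose some $u\in I$ is heavy.** By (H0) it is not double. Let $y\in I_u$. The argument for (5.5), applied at $u$, gives $|B(y)\cap R(u)|\le2$. Since $|B(y)|\ge2+\sigma$, it follows that $\delta_y=\gamma$ and $B(y)\cap I=S_u$.

With respect to $u$, the vertex $y$ has type 1, as otherwise $\psi_y>\Gamma$. So $I_u\subseteq S_y$ and $k_y>1$. Hence $s_y=1$ and $k_y=1+\gamma$.

Put $A_2=S_u$ and $A_1=I\setminus A_2$, so that $|A_1|=2\gamma$. As $|I_u|+|A_1|>1$, the clique $I_y$ meets $A_1$. So $E=I_y\cap U$ has size at most $\sigma$. It follows that $I_y=A_1\cup E$ and $|E|=\sigma$. Almost every $v\in A_1$ is then light, with $E_v=E$.

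The same applies to any heavy $v$, and $S_v$ is always the set of heavy vertices of $I$. So almost every $v\in A_2$ has the same set $I_v=L$, namely the set of vertices of $U$ blue to $A_2$. We have $|L|=\sigma+\delta_v\le1$, and $L$ is red to $E$. The set $M=U\setminus(E\cup L)$ has size $3-|L|$ and is red to $I$.

Let $M_1$ be the set of $y\in M$ for which almost all of $R(y)$ lies in one component. Such a $y$ is red, by (R3), and has $|R(y)\cap U|\le1$. Suppose $R(y)\cap E$ is non-null. Then $B(y)\setminus E$ has size more than $2$ and lies in $R(v)$ for $v\in A_1$. By (R2) it is blue-connected, contradicting (R3). So $M_1$ is blue to $E$. Almost every vertex of $E$ is blue to $A_1\cup E\cup M_1$, so $|M_1|\le1$.

The vertices of $M_0=M\setminus M_1$ are blue. They are also blue to almost all of $M$, because a non-null red neighbourhood in $M$ would connect $R(y)$. If $|M_0|>1$, then $(M_0,M)$ is an excluded block. So $|M_0|=|L|=1$. Then $R(y)=A_1\cup E\cup L$ for $y\in L$. Hence almost every vertex of $M_0$ is blue to $M\cup L$, contradicting (R2).

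**So every vertex of $I$ is light.** Suppose each $O_u$ lies in a single component of $B(x)$. This is the same component for all $u$, so all the sets $E_u$ agree. Then $(I,I\cup E_u)$ is an excluded block.

So for some $u$ we can split $B(x)$ into sides $P_1,P_2$, red to each other, both meeting $O_u$ in a non-null set. Then $O_u$ is a whole component of $R(u)$, and $S$ is blue to $O_u$.

Put $b(y)=|B(y)\cap I|$. Its average over $O_u$ is at most $\sigma k/2<\sigma$. Take a typical $y\in O_u$ with $b(y)<\sigma$, say $y\in P_1$.

Suppose $y$ is red. It has a blue neighbour in $O_u$, since otherwise $\delta_y>\gamma$. So $S$ and $B(y)\cap B(x)$ lie in the component of $x$ in $B(y)$. This component misses only $b(y)$, contradicting (R3).

Thus $y$ is blue. Put $Z=R(y)\cap B(x)$. From $\delta_y\le\gamma$ we get $|Z|\ge2\sigma+b(y)$. So every $v\in I$ has a non-null red neighbourhood in $Z$. Let $C$ be the component of $u$ in $R(y)$. By (R3), the set $Z\setminus C\subseteq E_u$ is non-null. So $Z$ is not red-connected, and $Z=P_2$. In particular $y$ is blue to $P_1$, and $E_u\cap P_2$ is non-null.

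Suppose some $v\in R(y)\cap I$ lies outside $C$. Then $Z\cap C\subseteq E_v$. So $Z\cap C$ and $Z\setminus C$ both have size $\sigma$, and $b(y)=0$. Almost every vertex of $I$ is blue to one of these two sets, and hence red to $P_1$. So the argument above applies to almost every $y\in P_1$. Then $(P_1,P_1\cup S)$ is a block with $|P_1|=1+\gamma$ and $|P_1\cup S|>2$, contradicting Lemma 3.1.

Otherwise (R3) gives $Z\setminus C=E_u$, so $E_u\subseteq P_2$. Also $E_v=E_u$ for all $v\in R(y)\cap I$. Hence almost every $z\in P_2\cap O_u$ has $b(z)\le b(y)<\sigma$. Applying the argument to $z$ shows that $E_u\cap P_1$ is non-null, a contradiction.

This completes the proof of Theorem 2.1. ∎

## 6. Detailed counts

We now prove Theorem 1.1. In this section $|\cdot|$ denotes cardinality. Besides Dirac's theorem we use the following fact.

**(P)** Let $G$ have $p\geq3$ vertices and degrees $d_1\le\dots\le d_p$, with $d_i>i$ for all $i<p/2$. Then $G$ is Hamiltonian [7], and it is pancyclic or bipartite [12].

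Suppose there are counterexamples on $5n-\theta$ vertices with $n\to\infty$. By Corollary 2.2 we may assume there is a set $A_1$ with $(2-o(1))n\le|A_1|\le2n$, inside which the red maximum degree is $o(n)$.

### 6.1. A blue clique

Fix $c>0$, and consider the vertices with at least $cn$ blue neighbours in $A_1$.

**(B)** Each $u\in A_1$ is blue to at most $2n-1$ of these vertices.

Indeed, otherwise (P) applies to $2n$ of them that include $B(u)\cap A_1$, and this gives a blue wheel.

By (B), only $o(n)$ such vertices lie outside $A_1$. As $c$ is arbitrary, only $o(n^2)$ blue edges leave $A_1$. Delete $o(n)$ vertices from $A_1$ and from its complement. We get sets $A_2$ and $Y_0$, with $|Y_0|=(3-o(1))n$, between which the blue maximum degree is $o(n)$.

Suppose $A_2$ contains a red matching with $cn$ edges. Then each $y\in Y_0$ has fewer than $(1-c/3)n$ red neighbours in $Y_0$. Otherwise we could join that many of them greedily into a red $C_{2n}$ in $R(y)$, filling the gaps with matching edges and single vertices of $A_2$. But then $y$ has $2n$ blue neighbours in $Y_0$, and Dirac's theorem gives a blue wheel.

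So deleting a maximal red matching from $A_2$ leaves a blue clique $A$ with $|A|=(2-o(1))n$. For $z\notin A$ put $a(z)=|R(z)\cap A|$. Define
$$Y=\{z\notin A:a(z)\ge1.1n\},\qquad X=\{z\notin A:a(z)<1.1n\},\qquad d=|A|+|X|-2n .$$
Then $Y_0\subseteq Y$, $|X|=o(n)$ and $|Y|=3n-\theta-d$. By (B), each vertex of $A$ has at least $d$ red neighbours in $X$.

**Lemma 6.1.** *Let $y\in Y$ and $X'\subseteq X$. Suppose the vertices of $X'$ have disjoint pairs of red neighbours in $A\cap R(y)$. Then $y$ has at most $n-1$ red neighbours in $Y\cup X'$.*

*Proof.* Let $Z$ be a set of $n$ such neighbours. The $o(n)$ vertices of $(Z\cap Y)\setminus Y_0$ each have at least $0.2n$ red neighbours in $A\cap R(y)$, so they too can be given disjoint pairs. Extend each resulting path of length two at both ends into $Z\cap Y_0$.

Arrange these paths and the rest of $Z$ cyclically. Consecutive ends have at least $(1.1-o(1))n$ common red neighbours in $A\cap R(y)$. So we can greedily complete a red $C_{2n}$ in $R(y)$, a contradiction. ∎

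Thus the red maximum degree in $Y$ is at most $n-1$. By Dirac's theorem, the blue maximum degree in $Y$ is then at most $2n-1$.

### 6.2. The case $d\le0$

The two degree bounds give $|Y|\le3n-1$. Equality requires the red graph on $Y$ to be $(n-1)$-regular, which is impossible by parity when $n$ is even. This contradicts $|Y|\ge3n-\theta$.

### 6.3. The case $d\ge1$

There are at least $(2-o(1))dn$ red edges between $A$ and $X$. Vertices with $a(z)<10d$ account for $o(dn)$ of them, and each other vertex for fewer than $1.1n$. So there is a set $M\subseteq X$ of $\lceil1.8d\rceil\le2d$ vertices with $a(z)\ge10d$.

Say that $y\in Y$ *fails* at $z\in M$ if they have fewer than $4d$ common red neighbours in $A$. Each vertex of $A$ is blue to $o(n)$ vertices of $Y$, so only $o(n)$ vertices fail at any given $z$.

Put $h=\lfloor d/100\rfloor$, and call $y\in Y$ *good* if it fails at no more than $h$ vertices. All but $o(n)$ vertices of $Y$ are good. By Lemma 6.1, a good vertex has at most $n-1+h$ red neighbours in $Y\cup M$.

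Let $J_y$ be the set of $z\in M\cap B(y)$ that have fewer than $n/100$ blue neighbours in $B(y)\cap Y$. If $z\in J_y$ for some $y\in Y$, then $|B(z)\cap Y|\le1.01n$. So each $z$ lies in $J_y$ for at most $1.01n$ vertices $y$. Hence some good $y$ has $|J_y|\le0.34|M|$.

For this $y$ we have $|M\setminus J_y|-d\ge\lceil0.18d\rceil\ge3h+1$. So the set $F=(B(y)\cap(Y\cup M))\setminus J_y$ satisfies
$$|F|\ge(3n-\theta-d-1)+|M\setminus J_y|-(n-1+h)\ge2n+2h .$$
Also $|F|\le2n+o(n)$. Delete $o(n)$ vertices so that $|F|=2n+2h$.

In the blue graph on $F$, good vertices have degree at least $n+h$. The $o(n)$ other vertices have degree at least $n/200$. So (P) applies. If the graph is pancyclic, it contains $C_{2n}$. If it is bipartite, then it is balanced and each good vertex is joined to the whole other side. Deleting $h$ good vertices from each side and applying (P) again gives $C_{2n}$.

In both cases $y$ is the centre of a blue $W_{2n}$. This completes the proof of Theorem 1.1. ∎

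## 7. Concluding remarks

DeBiasio and Wimbish [4] showed that $R(K_{1,2n},W_{2n})=5n-\theta$ for $n\ge1000$. So for large $n$, replacing one of the two wheels by its spanning star does not change the Ramsey number. Our proof uses regularity and a limit argument, and it gives no explicit threshold for $n$. It would be interesting to find the least $n$ from which the formula holds.
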